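\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vp}{{\mathbf p}}
\newcommand{\vu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\vw}{{\mathbf w}}
\newcommand{\vx}{{\mathbf x}}
\newcommand{\vy}{{\mathbf y}}
\newcommand{\vz}{{\mathbf z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{A short proof of stable recovery for Sparse PhaseLiftOff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
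Sparse phase retrieval asks for a $k$-sparse vector $\vx_0\in\C^d$, given
$m$ intensities corrupted by a noise vector $\vw$. Xia and Xu proved that
PhaseLiftOff with an added penalty $\mu\|X\|_1$ recovers $\vx_0\vx_0^*$
stably from $m=O(k\log(ed/k))$ complex Gaussian measurements. We give a
short, self-contained proof of their theorem. The error bound follows from
two scalar inequalities and one estimate for the tail of a vector. The
minimizer is shown to have rank one by perturbing it in one explicit
direction. The proof also gives a smaller error bound,
$O(\|\vw\|_2^2/(\mu\sqrt k)+\mu k/m)$, which does not depend on the size of
$\vx_0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Phase retrieval}
Fix measurement vectors $\va_1,\ldots,\va_m\in\C^d$, and for a Hermitian
$d\times d$ matrix $X$ put
\[
\A(X):=(\va_1^*X\va_1,\ldots,\va_m^*X\va_m)\in\R^m .
\]
The data in phase retrieval are the noisy intensities
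\begin{equation}\label{eq:data}
\vb=\A(X_0)+\vw,\qquad X_0:=\vx_0\vx_0^*,
\end{equation}
of an unknown signal $\vx_0\in\C^d$, where $\vw\in\R^m$ is arbitrary. Knowing
$X_0$ is the same as knowing $\vx_0$ up to a global phase.

PhaseLift \cite{CSV} estimates $X_0$ by minimizing the trace over the
positive semidefinite matrices that fit the data. Yin and Xin \cite{YX}
replaced the trace by $\Tr(X)-\|X\|_F$. On the positive semidefinite cone
this function is nonnegative, and its zeros are the matrices of rank at most
one. They named the resulting least-squares model \emph{PhaseLiftOff}.

\subsection{Sparse phase retrieval}
If $\vx_0$ has at most $k$ nonzero entries, one hopes to use far fewer than
$d$ measurements. The guarantee of Li and Voroninski \cite{LV} for PhaseLift
with an $\ell_1$ penalty needs $m\gtrsim k^2\log d$. Minimizing $\|\vx\|_1$
under the nonconvex data constraint needs only $m\gtrsim k\log(ed/k)$
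Gaussian measurements. This was proved by Voroninski and Xu \cite{VX} for real
signals and by Xia and Xu \cite{XX19} for complex signals.

Stability is also known for least squares over an $\ell_1$ ball \cite{HX},
for an atomic-norm penalty \cite{MRD}, for general convex penalties on real
signals \cite{GF}, and for $\ell_p$ minimization with amplitude data
\cite{XX25}. Our subject is a different estimator, the \emph{Sparse
PhaseLiftOff} model of Xia and Xu \cite{XX20}:
\begin{equation}\label{eq:splo}
\min_{X\succeq0}\ F(X):=\lambda\big(\Tr(X)-\|X\|_F\big)+\mu\|X\|_1
+\frac12\|\A(X)-\vb\|_2^2 .
\end{equation}
They analyze it through the rank-constrained model
\begin{equation}\label{eq:rankone}
\min_{X\succeq0,\ \rank(X)=1}\ \mu\|X\|_1+\frac12\|\A(X)-\vb\|_2^2 .
\end{equation}
At $X=\vx\vx^*$, both objectives are equal to
\[
f(\vx):=\mu\|\vx\|_1^2+\frac12\|\A(\vx\vx^*)-\vb\|_2^2 .
\]

\subsection{Our contribution}
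The recovery guarantee of \cite{XX20} consists of a rank-one lemma, a
deterministic error bound, and a corollary for Gaussian measurements
\cite[Lemma 1.1, Theorem 1.2, Corollary 1.3]{XX20}. We give short proofs of
all three, with no added hypothesis and with no loss in the constants. The
data $\vb$ are always given by \eqref{eq:data}, and $1\le k\le d$ is an
integer.

The first statement reduces \eqref{eq:splo} to \eqref{eq:rankone}.

\begin{lem}\label{le:rank}
Let $\mu\ge0$ and
\begin{equation}\label{eq:lam}
\lambda>\frac{K}{\sqrt2-1},\qquad
K:=\mu d+\|\A\|\big(\sqrt{2\mu}\,\|\vx_0\|_1+\|\vw\|_2\big).
\end{equation}
Then every global minimizer $X^\#$ of \eqref{eq:splo} has rank at most one.
The rank is exactly one if, in addition,
\begin{equation}\label{eq:nonzero}
\tfrac12\|\vb\|_2^2>\mu\|\vx_0\|_1^2+\tfrac12\|\vw\|_2^2 .
\end{equation}
\end{lem}

The error bound uses the following form of the restricted isometry property
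(RIP).

\begin{defi}[\cite{XX19}]
The map $\A$ has the RIP of order $(r,s)$ with constants $c,C>0$ if
\[
c\|X\|_F\le\frac1m\|\A(X)\|_1\le C\|X\|_F
\]
whenever $X$ is Hermitian, has rank at most $r$, and has at most $s$ nonzero
columns.
\end{defi}

The main theorem of \cite{XX20} is part (ii) below. It is a direct
consequence of the stronger part (i).

\begin{theo}\label{th:main}
Let $\|\vx_0\|_0\le k$, $\mu>0$ and $a\ge1$. Suppose that $\A$ has the RIP of
order $(2,2ak)$ with constants $c,C$, and put $\beta:=4\sqrt2/\sqrt a$.
\begin{enumerate}
\item[(i)] Suppose that $c>C\beta$, and put $\gamma:=(1+\beta)/(c-C\beta)$.
Then every $\vx\in\C^d$ with $f(\vx)\le f(\vx_0)$ satisfies
\begin{equation}\label{eq:new}
\|\vx\vx^*-X_0\|_F\le(2C\gamma+2)\frac{\|\vw\|_2^2}{\mu\sqrt{ak}}
+\gamma\,\frac{2\sqrt a\,\mu k}{Cm}.
\end{equation}
\item[(ii)] Suppose that $c>C\beta+C/a$, and put
$\alpha:=(1+\beta+1/a)/(c-C\beta-C/a)$. Then every solution $X^\#$ of
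\eqref{eq:rankone} satisfies
\begin{equation}\label{eq:old}
\begin{aligned}
\|X^\#-X_0\|_F\le{}&(2C\alpha+2)\frac{\|\vw\|_2}{\sqrt{\mu ak}}
\Big(\|\vx_0\|_1+\frac{\|\vw\|_2}{\sqrt\mu}\Big)+\frac{\|\vw\|_2^2}{2\mu ak}\\
&+\alpha\,\frac{\mu ak}{2C}
\Big(\frac{C\|\vw\|_2}{\mu ak}+\frac1{\sqrt m}\Big)^2 .
\end{aligned}
\end{equation}
\end{enumerate}
\end{theo}

For Gaussian measurements this gives the following result.

\begin{coro}\label{co:gauss}
There are absolute constants $C_1,c_0>0$ with the following property. Let
$\va_1,\ldots,\va_m$ be independent standard complex Gaussian vectors, with
$m\ge C_1k\log(ed/k)$. Then, with probability at least $1-e^{-c_0m}$, for all
$k$-sparse $\vx_0$, all $\vw$, all $\mu>0$ and all $\lambda$ satisfying
\eqref{eq:lam}, every global minimizer of \eqref{eq:splo} has the form
$X^\#=\vx^\#(\vx^\#)^*$ and satisfies
\begin{equation}\label{eq:gauss}
\|X^\#-X_0\|_F\le\frac{\|\vw\|_2^2}{2\mu\sqrt k}+204\,\frac{\mu k}{m}.
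\end{equation}
Under \eqref{eq:nonzero}, moreover, $\rank(X^\#)=1$.
\end{coro}

\begin{remark}
The bound in \cite[Corollary 1.3]{XX20} is a constant multiple of
\[
\frac{\|\vw\|_2}{\sqrt{\mu k}}\Big(\|\vx_0\|_1+\frac{\|\vw\|_2}{\sqrt\mu}\Big)
+\frac{\|\vw\|_2^2}{2\mu k}
+\mu k\Big(\frac{\|\vw\|_2}{\mu k}+\frac1{\sqrt m}\Big)^2 .
\]
This is at least $\|\vw\|_2^2/(\mu\sqrt k)+\mu k/m$, so \eqref{eq:gauss}
implies that bound and removes its dependence on $\|\vx_0\|_1$.
\end{remark}

\begin{remark}
The only earlier proof of these statements that we know is the one in
\cite{XX20}. We keep its plan of applying the lower RIP bound to a truncation
of the error $H=\vx\vx^*-X_0$. The proof becomes shorter in three places.
\begin{enumerate}
\item In \cite{XX20}, $H$ is cut into a doubly indexed array of blocks, and
several families of blocks are estimated both before and after applying $\A$.
Here only the vector $\vx$ is cut, and one use of the Cauchy--Schwarz
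inequality replaces these estimates.
\item In \cite{XX20}, a quadratic expression in $\|\A(H)\|_2$ is carried
through the proof, and $\|\vx\|_1$ is bounded by taking the square root of the
inequality $f(\vx)\le f(\vx_0)$. Here that inequality is used as it stands,
and all error terms are bounded in terms of one number $q$. Avoiding the
square root is what removes $\|\vx_0\|_1$ from the result.
\item In \cite{XX20}, the rank-one lemma is obtained from a real form of the
model, tangent cones, the subdifferential of $\|X\|_1$, and a lemma on
semidefinite multipliers. Here we exhibit a descent direction.
\end{enumerate}
Several ingredients come from earlier work. Cutting a vector into blocks of
decreasing size is the device of Cand\`es, Romberg and Tao \cite{CRT}. The
tail is also treated as a vector in \cite{XX25}, for amplitude data, and norms
of rank-one factors are central to \cite{MRD}. Lemma \ref{le:moduli} is a
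variant of \cite[Lemma 2.2]{XX20}; the product
$\|\vu-\vy\|_2\|\vu+\vy\|_2$ behind its proof is the error measure of Eldar
and Mendelson \cite{EM}. The estimate that produces the constant $\sqrt2-1$ is
due to Yin and Xin \cite{YX}, and Section \ref{sec:rank} is a primal form of
their multiplier argument.
\end{remark}

\subsection{Notations}
For $\vx\in\C^d$, the vector $|\vx|$ lists the moduli of the entries, and
$\|\vx\|_0$ counts the nonzero entries. The vector $\vx_S$ agrees with $\vx$
on the index set $S$ and is zero elsewhere. For matrices,
$\langle X,Y\rangle:=\Tr(X^*Y)$ and $\|X\|_1:=\sum_{i,j}|X_{ij}|$, so that
$\|\vx\vx^*\|_1=\|\vx\|_1^2$. We write $\|\A\|$ for the operator norm of $\A$
from $\|\cdot\|_F$ to $\|\cdot\|_2$. A standard complex Gaussian vector has
distribution
$\mathcal N(0,\frac12\mathbf I_d)+i\mathcal N(0,\frac12\mathbf I_d)$.

\subsection{Organization}
Section \ref{sec:pre} states the Gaussian RIP and proves two lemmas. Theorem
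\ref{th:main} is proved in Section \ref{sec:main}, and Lemma \ref{le:rank} in
Section \ref{sec:rank}. Section \ref{sec:gauss} deals with Gaussian
measurements.

\section{Preliminaries and Lemmas}\label{sec:pre}

The next theorem is due to Xia and Xu \cite{XX19}, with other values of $c$
and $C$. It is needed only for Corollary \ref{co:gauss}. To keep the paper
self-contained, we prove it in Section \ref{sec:gauss}.

\begin{theo}\label{th:rip}
There are absolute constants $C_0,c_0>0$ with the following property. If
$1\le s\le d$ is an integer, $m\ge C_0s\log(ed/s)$, and the $\va_j$ are
independent standard complex Gaussian vectors, then with probability at least
$1-e^{-c_0m}$ the map $\A$ has the RIP of order $(2,s)$ with $c=1/2$ and
$C=2$.
\end{theo}

The first lemma compares vectors through their moduli, so no choice of phase
is needed.

\begin{lem}\label{le:moduli}
For all $\vu,\vy\in\C^d$, we have
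$\|\vu\|_2\,\big\||\vu|-|\vy|\big\|_2\le\sqrt2\,\|\vu\vu^*-\vy\vy^*\|_F$.
\end{lem}

\begin{proof}
We have $\|\vu\|_2\le\big\||\vu|+|\vy|\big\|_2$ and
\begin{align*}
\big\||\vu|+|\vy|\big\|_2^2\,\big\||\vu|-|\vy|\big\|_2^2
&=(\|\vu\|_2^2+\|\vy\|_2^2)^2-4\langle|\vu|,|\vy|\rangle^2\\
&\le2\|\vu\|_2^4+2\|\vy\|_2^4-4|\langle\vu,\vy\rangle|^2
=2\|\vu\vu^*-\vy\vy^*\|_F^2 .\qedhere
\end{align*}
\end{proof}

The second lemma bounds the cost of replacing a vector by a sparse
truncation.

\begin{lem}\label{le:tail}
Let $a\ge2$, and let $\A$ have the RIP of order $(2,2ak)$ with upper constant
$C$. Let $\vx\in\C^d$, let $T$ be a set of at most $k$ indices, and put
$t:=\|\vx_{T^c}\|_1$. Then there is a set $S\supset T$ with $\#S\le2ak$ such
that $\vu:=\vx_S$ and $R:=\vx\vx^*-\vu\vu^*$ satisfy
\[
\|R\|_F\le\rho,\qquad\frac1m\|\A(R)\|_1\le C\rho,\qquad\text{where}\quad
\rho:=\frac{2t\|\vu\|_2}{\sqrt{ak}}+\frac{t^2}{ak}.
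\]
\end{lem}

\begin{proof}
Let $A$ be the matrix with rows $\va_j^*/\sqrt m$. If $\|\vz\|_0\le2ak$, then
$\|A\vz\|_2^2=\frac1m\|\A(\vz\vz^*)\|_1\le C\|\vz\|_2^2$.

Order $T^c$ by decreasing modulus of the entries of $\vx$, and cut it into
consecutive blocks $T_1,T_2,\ldots$ of size $\lceil ak\rceil$; the last block
may be smaller. Take $S:=T\cup T_1$, so that $\#S\le ak+2k\le2ak$, and put
$\vv:=\vx-\vu=\sum_{j\ge2}\vx_{T_j}$. Each entry of $\vx_{T_{j+1}}$ has
modulus at most $\|\vx_{T_j}\|_1/\lceil ak\rceil$, which gives
$\|\vx_{T_{j+1}}\|_2\le\|\vx_{T_j}\|_1/\sqrt{ak}$. Summing over $j$ yields
\[
\|\vv\|_2\le\frac t{\sqrt{ak}},\qquad
\|A\vv\|_2\le\sqrt C\,\frac t{\sqrt{ak}} .
\]
Also $\|A\vu\|_2\le\sqrt C\|\vu\|_2$. Since
$R=\vu\vv^*+\vv\vu^*+\vv\vv^*$, we obtain
$\|R\|_F\le2\|\vu\|_2\|\vv\|_2+\|\vv\|_2^2\le\rho$ and, by the
Cauchy--Schwarz inequality,
\[
\frac1m\|\A(R)\|_1\le2\|A\vu\|_2\|A\vv\|_2+\|A\vv\|_2^2\le C\rho .\qedhere
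\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\begin{proof}[Proof of {\rm(i)}]
The RIP forces $c\le C$, so $\beta<1$ and $a>32$. Let $T$ be the support of
$\vx_0$, and take $t,\vu,R,\rho$ from Lemma \ref{le:tail}. Put
\[
\bar H:=\vu\vu^*-X_0,\qquad r:=\|\A(\vx\vx^*)-\vb\|_2,\qquad
q:=\sqrt{2k}\,\|\bar H\|_F+\frac{\|\vw\|_2^2}{2\mu}.
\]
The error is $H:=\vx\vx^*-X_0=\bar H+R$, and the hypothesis
$f(\vx)\le f(\vx_0)$ reads
\begin{equation}\label{eq:basic}
\|\vx\|_1^2+\frac{r^2}{2\mu}\le\|\vx_0\|_1^2+\frac{\|\vw\|_2^2}{2\mu}.
\end{equation}

We first prove the two scalar inequalities
\begin{equation}\label{eq:two}
t\|\vu\|_2\le q,\qquad t^2+\frac{r^2}{2\mu}\le\sqrt k\,q .
\end{equation}
For the first, add the inequalities
\begin{align*}
\|\vu\|_2\big(\|\vx\|_1-\|\vx_0\|_1\big)
&\le\max\big\{0,\|\vx\|_1^2-\|\vx_0\|_1^2\big\}\le\frac{\|\vw\|_2^2}{2\mu},\\
\|\vu\|_2\big(\|\vx_0\|_1-\|\vx_T\|_1\big)
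&\le\sqrt k\,\|\vu\|_2\,\big\||\vu|-|\vx_0|\big\|_2\le\sqrt{2k}\,\|\bar H\|_F .
\end{align*}
The upper line uses $\|\vu\|_2\le\|\vx\|_1$ and \eqref{eq:basic}. The lower
line uses $\vu_T=\vx_T$ and Lemma \ref{le:moduli}. For the second inequality
in \eqref{eq:two}, insert $\|\vx\|_1^2\ge\|\vx_T\|_1^2+t^2$ into
\eqref{eq:basic} and use
\[
\|\vx_0\|_1^2-\|\vx_T\|_1^2\le\sum_{i,j\in T}|\bar H_{ij}|\le k\|\bar H\|_F .
\]

Now \eqref{eq:two} gives $\rho\le3q/\sqrt{ak}$. It also shows that $r^2$ is at
most $2\mu\sqrt k\,q$, as is $\|\vw\|_2^2$ by the definition of $q$. Hence, by
the arithmetic--geometric mean inequality,
\[
\frac1m\|\A(H)\|_1\le\frac{r+\|\vw\|_2}{\sqrt m}
\le2\sqrt{\frac{2\mu\sqrt k\,q}{m}}\le\frac{Cq}{\sqrt{ak}}+B,
\qquad B:=\frac{2\sqrt a\,\mu k}{Cm}.
\]
The matrix $\bar H=H-R$ has rank at most two and at most $2ak$ nonzero
columns. The lower RIP bound and Lemma \ref{le:tail} therefore give
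\[
c\|\bar H\|_F\le\frac1m\|\A(H)\|_1+C\rho\le C\,\frac{4q}{\sqrt{ak}}+B .
\]
Here $4q/\sqrt{ak}=\beta\|\bar H\|_F+\eta$, with
$\eta:=2\|\vw\|_2^2/(\mu\sqrt{ak})$. Thus
$\|\bar H\|_F\le(C\eta+B)/(c-C\beta)$, and
\[
\|H\|_F\le\|\bar H\|_F+\rho\le(1+\beta)\|\bar H\|_F+\eta
\le(C\gamma+1)\eta+\gamma B .
\]
This is \eqref{eq:new}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Write $X^\#=\vx\vx^*$. Since $X_0$ lies in the closure of the feasible set of
\eqref{eq:rankone}, we have $f(\vx)\le f(\vx_0)$, so (i) applies. The
right-hand side of \eqref{eq:old} is at least
\[
(2C\alpha+2)\frac{\|\vw\|_2^2}{\mu\sqrt{ak}}+\alpha\,\frac{a\mu k}{2Cm}.
\]
This dominates the right-hand side of \eqref{eq:new}, because
$\alpha\ge\gamma$ and $a/2\ge2\sqrt a$ for $a>32$.
\end{proof}

\section{Proof of Lemma \ref{le:rank}}\label{sec:rank}

\begin{proof}[Proof of Lemma \ref{le:rank}]
Write $X:=X^\#$. The three terms of $F(X)$ are nonnegative, and
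$F(X)\le F(X_0)=\mu\|\vx_0\|_1^2+\frac12\|\vw\|_2^2$. Hence
\begin{equation}\label{eq:res}
\|\A(X)-\vb\|_2\le\sqrt{2\mu}\,\|\vx_0\|_1+\|\vw\|_2 .
\end{equation}
Condition \eqref{eq:nonzero} says that $F(X_0)<F(0)$, and so it excludes
$X=0$.

Suppose that $\rank(X)\ge2$. Let $P$ be the orthogonal projection onto the
range of $X$, and put
\[
Y:=X/\|X\|_F,\qquad D:=P-Y .
\]
Then $\|D\|_F\ge\|P\|_F-1\ge\sqrt2-1$, and $X-\theta D\succeq0$ for all small
$\theta>0$. Since $\Tr(D)=\langle P,D\rangle$ and
$\|X-\theta D\|_F\ge\langle Y,X-\theta D\rangle$, we have
\[
\Tr(X-\theta D)-\|X-\theta D\|_F\le\Tr(X)-\|X\|_F-\theta\|D\|_F^2 .
\]
By $\|D\|_1\le d\|D\|_F$ and \eqref{eq:res}, the other two terms of $F$
together increase by at most $\theta K\|D\|_F+O(\theta^2)$. Therefore
\[
F(X-\theta D)-F(X)\le\theta\|D\|_F\big(K-\lambda(\sqrt2-1)\big)+O(\theta^2).
\]
By \eqref{eq:lam} this is negative for small $\theta>0$, which contradicts the
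minimality of $X$.
\end{proof}

\section{Proofs of Theorem \ref{th:rip} and Corollary \ref{co:gauss}}
\label{sec:gauss}

The proof of Theorem \ref{th:rip} is the net argument of \cite{XX19}, which
follows the pattern of \cite{CP}. It uses two textbook facts
\cite[Sections 2.8 and 4.2]{V}.
\begin{enumerate}
\item[(a)] (Bernstein's inequality.) If $Z_1,\ldots,Z_m$ are independent
copies of a random variable $Z$ with $\E e^{|Z|/4}\le2$, then their average is
within $0.1$ of $\E Z$ with probability at least $1-2e^{-c_1m}$, where
$c_1>0$ is an absolute constant.
\item[(b)] (Volume bound.) Every subset of a Euclidean ball of radius $2$ in
$\R^n$ contains a $0.01$-net of itself with at most $401^n$ points.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{th:rip}]
Let $\mathcal X$ be the set of Hermitian matrices of Frobenius norm one, rank
at most two, and at most $s$ nonzero columns. Put
$N(X):=\frac1m\|\A(X)\|_1$ and $U:=\sup_{X\in\mathcal X}N(X)<\infty$. By the
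spectral theorem, $\mathcal X$ consists of the matrices
$X=\pm\vp_1\vp_1^*\pm\vp_2\vp_2^*$, where $\vp_1\perp\vp_2$ are supported in a
common set $S$ of size $s$ and the numbers $\sigma_i:=\|\vp_i\|_2^2$ satisfy
$\sigma_1^2+\sigma_2^2=1$.

For such an $X$, the variable $Z:=|\va_1^*X\va_1|$ is distributed as
$|\sigma_1\xi_1\pm\sigma_2\xi_2|$, where $\xi_1,\xi_2$ are independent
exponential variables of mean one. In particular $\E e^{Z/4}\le(4/3)^2\le2$.
Put $\sigma:=\sigma_1+\sigma_2\in[1,\sqrt2]$. With the plus sign,
$\E Z=\sigma$. With the minus sign,
\[
\E Z=\sigma-2\,\E\min\{\sigma_1\xi_1,\sigma_2\xi_2\}
=\sigma-2\sigma_1\sigma_2/\sigma=1/\sigma .
\]
In both cases $0.7\le\E Z\le1.42$.

For each $S$ and each choice of signs, take a $0.01$-net of the admissible
pairs $(\vp_1,\vp_2)\in\C^S\times\C^S$. By (b), this produces at most
$4\binom ds401^{4s}\le4(401^4ed/s)^s$ matrices $X'\in\mathcal X$. By (a) and a
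union bound, if $C_0$ is large enough, then with probability at least
$1-e^{-c_1m/2}$ all of them satisfy $0.6\le N(X')\le1.52$.

Assume this event. Given $X\in\mathcal X$, choose $X'$ with the same $S$, the
same signs, and $\|\vp_i-\vp_i'\|_2\le0.01$. Each matrix
$\vp_i\vp_i^*-\vp_i'(\vp_i')^*$ is a multiple of an element of $\mathcal X$
and has Frobenius norm at most $0.02$. Thus $|N(X)-N(X')|\le0.04U$. Taking the
supremum over $X$ gives $U\le1.52+0.04U$, so $U\le2$. It follows that
$N(X)\ge0.6-0.08>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gauss}]
Take $a=2048$ and $s=\min\{d,2ak\}$, so that
$s\log(ed/s)\le2ak\log(ed/k)$. With $C_1:=2aC_0$, Theorem \ref{th:rip} shows
that, with probability at least $1-e^{-c_0m}$, the map $\A$ has the RIP of
order $(2,2ak)$ with $c=1/2$ and $C=2$. For these values, $\beta=1/8$,
$c-C\beta=1/4$ and $\gamma=9/2$.

Lemma \ref{le:rank} gives $X^\#=\vx^\#(\vx^\#)^*$, with $\vx^\#\ne0$ under
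\eqref{eq:nonzero}. Moreover $f(\vx^\#)=F(X^\#)\le F(X_0)=f(\vx_0)$. Theorem
\ref{th:main}(i) now yields \eqref{eq:gauss}, since $20/\sqrt{2048}\le1/2$ and
$\frac92\sqrt{2048}\le204$.
\end{proof}

\end{document}
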